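\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ORD}{ORD}
\newcommand{\BA}{\mathbf A}
\newcommand{\BB}{\mathbf B}
\newcommand{\BK}{\mathbf K}
\newcommand{\BS}{\mathbf S}
\newcommand{\CC}{\mathcal C}
\newcommand{\Q}{\mathbb Q}

\title{Cyclic ordering, monadic second-order logic\\ and regular families of ordering constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cyclic ordering problem asks whether a set of triples is contained in a
cyclic order. Courcelle asked whether this property can be expressed in
monadic second-order logic. We show that it cannot, even with modular counting
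or an invariant linear order. The reason is that the property is not regular:
it has infinite Myhill--Nerode index with respect to cuts of bounded rank. We
then determine all ordering problems, of any arity, that are regular. They are
characterized by a convexity condition on the allowed patterns. The convex
problems are fixed-parameter tractable with respect to a relational form of
clique-width, given a decomposition. Every other ordering problem is
NP-complete at constant width and is not definable in monadic second-order
logic. Betweenness turns out to be convex.
\end{abstract}

\section{Introduction}

An {\em ordering problem} is specified by a finite list of relation symbols
and, for each symbol, a set of allowed relative orders of its arguments. The
question is the following.
\begin{quote}
Given a finite relational structure $\BA$, can its vertices be linearly ordered
so that the entries of every hyperedge appear in an allowed order?
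\end{quote}
Precise definitions are collected in Section~\ref{prelim}. The two classical
examples have one ternary relation. In {\em betweenness}, a hyperedge $(x,y,z)$
requires $x<y<z$ or $z<y<x$. In {\em cyclic ordering} it requires $x<y<z$,
$y<z<x$ or $z<x<y$, so that the question is whether the given triples extend to
a cyclic order.

Cyclic ordering was proved NP-complete by Galil and Megiddo~\cite{GM}, and
betweenness by Opatrny~\cite{Opa}. The complexity of the other ternary problems
is studied in~\cite{GuM}. The general case is covered by the dichotomy of
Bodirsky and K\'ara~\cite{BK} for temporal constraint satisfaction problems.

Less is known about definability. Every ordering problem can be expressed with
quantifiers over sets of {\em hyperedges}: one guesses an allowed order for each
hyperedge and states that the resulting digraph is acyclic. Monadic second-order
logic (MSO) quantifies only over sets of {\em vertices}. Courcelle~\cite{Cou08}
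asked whether cyclic ordering is expressible in MSO. The corresponding question
for betweenness is discussed in~\cite[Chapter~9]{CE}. It is recalled
in~\cite{BKR} to illustrate how hard it can be to show that a given constraint
satisfaction problem lies outside MSO.

The usual way to prove such a statement is to cut a structure in two, and to
show that infinitely many left halves can be told apart by right halves. This is
the Myhill--Nerode approach. Regular families are defined in this way
in~\cite{EPTT} for forests glued at a root, and in~\cite{HN} for structures glued
along tuples of vertices. For ordering problems, gluing along a bounded number of
vertices gives nothing, since the two halves interact only through the order of
the common vertices. In fact no argument that stays within uniformly sparse
structures can succeed, because there quantifiers over sets of hyperedges can be
eliminated~\cite{Cou03}. We therefore use cuts that are crossed by many
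hyperedges, in a bounded number of complete bundles.

Here we answer Courcelle's question in the negative. Across such a cut, cyclic
ordering constraints can force one chain of vertices to embed into another as a
subsequence, and MSO cannot compare the lengths of the two chains. We then
determine exactly which ordering problems admit an argument of this kind. The
dividing line is a finite condition on the allowed orders, which we call
convexity. It is not the line between P and NP-complete: betweenness is convex,
while cyclic ordering is not. For a single ternary relation our results decide
MSO-definability in every case but one. The exception is betweenness, whose
definability we leave open. We prove that it is regular, so that cutting
arguments of this kind cannot show it to be undefinable.

After the preliminaries, Section~\ref{sec:reg} introduces regular families and
relates them to logic and to languages of words. In Section~\ref{sec:con} we
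encode the common supersequence problem and deduce that cyclic ordering is not
definable (Theorem~\ref{th:cyclic}). In Section~\ref{sec:convex} we prove that
convex problems are regular, and tractable on structures of bounded width. The
classification is Theorem~\ref{th:main}. Its negative half rests on
Theorem~\ref{th:encode}, according to which the encoding of
Section~\ref{sec:con} can be carried out in every non-convex problem. That
theorem is proved in Section~\ref{sec:encode}.

\section{Preliminaries}\label{prelim}

\subsection{Structures and orderings}

We write $[r]=\{1,\dots,r\}$. Throughout, $\sigma$ is a finite set of relation
symbols of positive arity. A $\sigma$-structure $\BA$ has a finite vertex set
$V(\BA)$ and, for each $R\in\sigma$ of arity $r$, a set
$R(\BA)\subseteq V(\BA)^r$ of {\em hyperedges}. The substructure induced on $X$
is $\BA[X]$. If $I\subseteq[r]$, we put $\bar I=[r]\setminus I$. A tuple $p$
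indexed by $I$ and a tuple $q$ indexed by $\bar I$ combine to an $r$-tuple
$p\cup q$.

A {\em pattern} of length $r$ is a word in which every element of $[r]$ occurs
once. A tuple $(x_1,\dots,x_r)$ in a linearly ordered set has the pattern
$i_1\cdots i_r$ if $x_{i_1}<\dots<x_{i_r}$. A tuple with a repeated entry has no
pattern. A {\em template} $\Pi$ assigns to each $R\in\sigma$ of arity $r$ a set
$\Pi_R$ of patterns of length $r$. These are {\em allowed}, and the others are
{\em forbidden}. A tuple {\em satisfies} $R$ if it has a pattern in $\Pi_R$. A
{\em solution} of $\BA$ is a linear order of $V(\BA)$ in which every member of
$R(\BA)$ satisfies $R$, for all $R\in\sigma$. The family of structures that have
a solution is denoted by $\ORD(\Pi)$. Thus betweenness has the template
$\{123,321\}$ and cyclic ordering has the template $\{123,231,312\}$.

We often give a solution as an injective map to $\Q$. To show that a solution
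exists it is enough to find any map to $\Q$ under which all hyperedges are
satisfied, since ties can then be broken arbitrarily. We also use the fact that
linear orders {\em amalgamate}: if two linear orders agree on the intersection of
their ground sets, then some linear order of the union extends both.

A {\em shuffle} of two words with no common letter is a word obtained by
interleaving them, keeping the order within each.

\begin{definition}\label{def:convex}
A {\em violation} for $R$ consists of two allowed patterns of the form
$$W_0\,P_1Q_1\,W_1\cdots P_tQ_t\,W_t
\quad\mbox{and}\quad
W_0\,Q_1P_1\,W_1\cdots Q_tP_t\,W_t,$$
together with a forbidden pattern $W_0S_1W_1\cdots S_tW_t$ in which each $S_z$ is
a shuffle of $P_z$ and $Q_z$. Here the words $P_z$ and $Q_z$ are non-empty, and
the words $W_z$ may be empty. A template is {\em convex} if none of its relations
has a violation.
\end{definition}

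For instance, cyclic ordering allows $1\,23$ and $23\,1$ but forbids the shuffle
$213$, so it is not convex.

\subsection{Logic and width}

MSO extends first-order logic by quantifiers over sets of vertices. An MSO
sentence over $\sigma\cup\{\prec\}$ is {\em order-invariant} if its truth in
$(\BA,\prec)$ is the same for all linear orders $\prec$ of $V(\BA)$. Such a
sentence defines a family of $\sigma$-structures. Order-invariant MSO contains
MSO with modular counting, and is strictly stronger~\cite{GR}.

Write $\BA\equiv_m\BA'$ if $\BA$ and $\BA'$ satisfy the same MSO sentences of
quantifier rank at most $m$. We need two standard facts (see~\cite{Mak}). For a
fixed finite signature, $\equiv_m$ has finitely many classes. Moreover the class
of a disjoint union, with a unary relation marking the first summand, is
determined by the classes of the two summands.

Let $X\subseteq V(\BA)$, let $R$ have arity $r$ and let
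$\emptyset\neq I\subsetneq[r]$. The {\em link} of $p\in X^I$ is the set
$$\{\,q\in(V(\BA)\setminus X)^{\bar I}\mid p\cup q\in R(\BA)\,\}.$$
The tuples of $X^I$ with a non-empty link fall into classes according to their
link. We call these classes {\em bundles}. The {\em width} of $X$ is the number
of bundles, summed over all $R$ and $I$.

A {\em decomposition} of $\BA$ is a rooted binary tree with leaf set $V(\BA)$. We
identify a node with the set of leaves below it, and define the width of the
decomposition as the largest width of a node. A decomposition is {\em linear} if
its inner nodes are initial segments of an enumeration of $V(\BA)$. Note that the
width of a singleton is bounded in terms of $\sigma$. This notion of width is a
variant of the partition-width of~\cite{Blu}. A class of graphs has
decompositions of bounded width exactly when it has bounded clique-width.

\section{Regular families of structures}\label{sec:reg}

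A {\em $k$-piece} is a $\sigma$-structure $\BA$, possibly empty, together with a
set $R_{I,c}(\BA)\subseteq V(\BA)^I$ for each $R\in\sigma$ of arity $r$, each
$\emptyset\neq I\subsetneq[r]$ and each $c\in[k]$. The {\em sum} $\BA\oplus\BB$ of
two $k$-pieces is the $\sigma$-structure obtained from their disjoint union by
adding to each relation $R$ all the tuples
$$p\cup q\qquad\mbox{with } p\in R_{I,c}(\BA) \mbox{ and } q\in R_{\bar I,c}(\BB)
\mbox{ for some } I \mbox{ and } c.$$
If $X\subseteq V(\BA)$ has width at most $k$, then $\BA$ is the sum of a $k$-piece
on $X$, whose non-empty distinguished sets are the bundles, and a $k$-piece on
$V(\BA)\setminus X$, whose non-empty distinguished sets are their links.

\begin{definition}\label{def:reg}
Let $\CC$ be a family of $\sigma$-structures closed under isomorphism. The
{\em extension set} of a $k$-piece $\BA$ is the family of all $k$-pieces $\BB$
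with $\BA\oplus\BB\in\CC$. We call $\CC$ {\em regular} if for every $k$ the
$k$-pieces have only finitely many different extension sets.
\end{definition}

This is the definition by extension sets of~\cite{EPTT}, with $\oplus$ in place of
the identification of roots. It is a form of recognizability with respect to
quantifier-free operations, as studied in~\cite{BC,CW}. The following lemma is
well known in that setting.

\begin{lemma}\label{lm:logic}
Every family definable in order-invariant MSO is regular.
\end{lemma}

\begin{proof}
Let the defining sentence have quantifier rank $m$, and fix $k$. Give every
$k$-piece an arbitrary linear order, and regard it as a structure of a fixed
finite signature. Order $\BA\oplus\BB$ by putting $\BA$ before $\BB$. The
relations and the order of the sum have quantifier-free definitions in the marked
disjoint union of the two ordered pieces. Hence the truth of the sentence in the
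sum depends only on the $\equiv_m$-classes of the ordered pieces. In particular,
pieces in the same class have the same extension set.
\end{proof}

To show that a family is not regular we describe structures by words. Fix a
finite alphabet $\Sigma$, a finite set $C$ of {\em anchors} and a finite set $T$ of
{\em roles}. With a word $w=w_1\cdots w_n$ over $\Sigma$ we associate the vertex
set $C\cup([n]\times T)$. The vertex $(i,\rho)$ has {\em position} $i$, role $\rho$
and letter $w_i$. To {\em truncate} an integer is to replace it by the nearest
element of $\{-2,\dots,2\}$. The {\em shape} of a tuple of vertices records
\begin{itemize}
\item which entries are anchors, and which anchors they are;
\item the role and the letter of each of the other entries;
\item the truncated difference of the positions of any two of these entries.
\end{itemize}
There are finitely many shapes of each length.

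\begin{definition}
A {\em word scheme} $\BS$ consists of $\Sigma$, $C$, $T$ and a set of shapes for
each $R\in\sigma$. It assigns to a word $w$ the structure $\BS(w)$ in which $R$
consists of all tuples that have one of the shapes chosen for $R$.
\end{definition}

\begin{lemma}\label{lm:scheme}
Let $\BS$ be a word scheme.
\begin{itemize}
\item[(i)] There is a constant $k$ such that $\BS(w)$, with a linear decomposition
of width at most $k$, can be computed from $w$ in polynomial time.
\item[(ii)] If $\CC$ is regular, then $\{w\mid\BS(w)\in\CC\}$ is a regular language.
\end{itemize}
\end{lemma}

\begin{proof}
For an integer $j$, let the {\em $j$-shape} of a tuple be its shape together with
the truncated differences between $j$ and the positions of its entries. If
$i\le j\le i'$, then the truncations of $j-i$ and $i'-j$ determine that of $i'-i$.
So if all positions in $p$ are at most $j$ and all positions in $q$ are at least
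$j$, then the $j$-shapes of $p$ and $q$ determine the shape of $p\cup q$.

For (i), enumerate the anchors first and the other vertices by increasing
position. For an initial segment $X$ there is a $j$ such that all positions in $X$
are at most $j$ and all positions outside $X$ are at least $j$. Tuples from $X$
with the same $j$-shape then have the same link, so the width of $X$ is bounded.

For (ii), let $w=uv$ and $j=|u|$, and cut $\BS(w)$ after $C\cup([j]\times T)$. Let
$c$ range over the possible $j$-shapes. On the left, let $R_{I,c}$ consist of the
tuples indexed by $I$ that have $j$-shape $c$. On the right, let $R_{\bar I,c}$
consist of the tuples whose $j$-shape combines with $c$ to a shape chosen for $R$.
Up to isomorphism the left piece depends only on $u$, the right piece depends only
on $v$, and their sum is $\BS(uv)$. Thus $\{v\mid\BS(uv)\in\CC\}$ is determined by
the extension set of the left piece. There are finitely many of these, and the
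Myhill--Nerode theorem applies.
\end{proof}

A {\em local construction} $F$ turns structures of one signature into structures of
another as follows. There are fixed finite sets $D$ and $T'$ such that $F(\BA)$ has
the vertex set $D\cup(V(\BA)\times T')$. Whether a tuple belongs to a given
relation of $F(\BA)$ depends only on its entries from $D$, on the second
coordinates of its other entries, and on the equalities and hyperedges of $\BA$
among their first coordinates. We call the elements of $D$ anchors too.

A composition of local constructions is local. If $\BS$ is a word scheme and $F$ is
local, then $w\mapsto F(\BS(w))$ is a word scheme, with anchors $D\cup(C\times T')$
and roles $T\times T'$. Indeed the shape of a tuple of vertices of $\BS(w)$
determines all equalities and hyperedges among its entries.

\section{Constructions from words}\label{sec:con}

\subsection{Interval systems}

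All our negative results pass through one auxiliary problem.

\begin{definition}\label{def:int}
An {\em interval system} is a structure with three binary relations, read as
``$x$ {\em precedes} $y$'', ``$x'$ is the {\em mate} of $x$'' and
``$x$ {\em repels} $y$'', subject to the following conditions. Every vertex has at
most one mate, and precedes it. If $x$ repels $y$, then $x$ has a mate $x'$ and
$y\notin\{x,x'\}$.

The system is {\em solvable} if its vertices have a linear order $<$ such that
\begin{itemize}
\item[(i)] $x<y$ whenever $x$ precedes $y$;
\item[(ii)] if $x$ repels $y$ and $x'$ is the mate of $x$, then $y$ does not lie
between $x$ and $x'$.
\end{itemize}
A family $\CC$ {\em encodes interval systems} if there is a local construction $F$
such that an interval system $\BA$ is solvable if and only if $F(\BA)\in\CC$.
\end{definition}

Let $\Sigma=\{\langle,\circ,\rangle,\#,0,1\}$. We consider words of the form
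\begin{equation}\label{eq:word}
w=\langle\,\circ^{n-2}\,\rangle\,\#\,u_1\,\#\,u_2\cdots\#\,u_m,
\qquad n\ge2,\quad u_1,\dots,u_m\in\{0,1\}^*.
\end{equation}

\begin{prop}\label{pr:scs}
There is a word scheme $\BS$ such that, for every word $w$ of the
form~\eqref{eq:word}, the structure $\BS(w)$ is an interval system, and it is
solvable if and only if some $v\in\{0,1\}^n$ contains each of $u_1,\dots,u_m$ as a
subsequence.
\end{prop}

\begin{proof}
We use the roles $a,b,c,d,y,z$ and no anchors, and write $a_i$ for $(i,a)$, and so
on. Call the positions $1,\dots,n$ {\em slots}, and call the positions carrying $0$
or $1$ {\em digits}. Below, $i$ ranges over slots and $j$ over digits. Vertices
that are not mentioned are isolated.
\begin{itemize}
\item The vertex $a_i$ precedes $b_i$ and $c_i$, and both of these precede $d_i$.
For $i<n$, the vertex $d_i$ precedes $a_{i+1}$.
\item The mate of $a_i$ is $d_i$. For $i<n$, the mate of $c_i$ is $b_{i+1}$ and the
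mate of $b_i$ is $c_{i+1}$. Every vertex precedes its mate.
\item The vertex $y_j$ precedes $z_j$. If $j+1$ is a digit too, then $z_j$ precedes
$y_{j+1}$. Every $a_i$ repels every $z_j$.
\item If $w_j=0$, then $b_1$ precedes $y_j$, the vertex $y_j$ precedes $c_n$, and
$c_i$ repels $y_j$ for all $i<n$.
\item If $w_j=1$, then $c_1$ precedes $y_j$, the vertex $y_j$ precedes $b_n$, and
$b_i$ repels $y_j$ for all $i<n$.
\end{itemize}
The letter of a slot $i$ shows whether $i=1$ and whether $i=n$. Hence these rules
depend only on shapes. They clearly define an interval system.

Suppose that $<$ is a solution. Put $v_i=0$ if $b_i<c_i$, and $v_i=1$ otherwise.
Let $j$ be a digit with $w_j=0$. As $b_1<y_j$, there is a largest slot $i$ with
$b_i<y_j$. If $i=n$, then $y_j<c_i$ by the rules. If $i<n$, then $y_j<b_{i+1}$, and
since $c_i$ repels $y_j$ we get $y_j<c_i$ again. So $b_i<y_j<c_i$ and $v_i=0$. The
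case $w_j=1$ is symmetric. Thus each digit $j$ has a slot $i(j)$ with
$$a_{i(j)}<y_j<d_{i(j)}\quad\mbox{and}\quad v_{i(j)}=w_j.$$
The intervals from $a_i$ to $d_i$ are disjoint and appear in the order of the
slots. If $j$ and $j+1$ are digits, then $y_j<z_j<y_{j+1}$, and $z_j$ lies in none
of these intervals. Therefore $i(j)<i(j+1)$, and each of $u_1,\dots,u_m$ is a
subsequence of $v$.

Conversely, suppose that $v$ exists. Choose slots $i(j)$ with $v_{i(j)}=w_j$ that
increase strictly along each of $u_1,\dots,u_m$. List the vertices of the slots,
one slot after the other, in the order $a_i,b_i,c_i,d_i$ if $v_i=0$ and
$a_i,c_i,b_i,d_i$ if $v_i=1$. Insert $y_j$ between $b_{i(j)}$ and $c_{i(j)}$, and
insert $z_j$ after $d_{i(j)}$ and before the vertices of the next slot, if there is
one. All precedences hold, and no $z_j$ lies between $a_i$ and $d_i$. Let $w_j=0$
and $i<n$. If $i\ge i(j)$, then $y_j<c_{i(j)}\le c_i$. If $i<i(j)$, then
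$b_{i+1}\le b_{i(j)}<y_j$. So $y_j$ is not between $c_i$ and its mate. The case
$w_j=1$ is again symmetric.
\end{proof}

\begin{corollary}\label{co:hard}
Suppose that $\CC$ encodes interval systems. Then $\CC$ is not regular, and it is
not definable in order-invariant MSO. Moreover there is a $k$ such that membership
in $\CC$ is NP-hard for structures given with a linear decomposition of width at
most $k$.
\end{corollary}

\begin{proof}
Let $F$ be the local construction, let $\BS$ be the scheme of
Proposition~\ref{pr:scs}, and put $L=\{w\mid F(\BS(w))\in\CC\}$. The word
$\langle\,\circ^{n-2}\,\rangle\,\#\,0^m$ is in $L$ if and only if $m\le n$. Hence
$L$ is not a regular language. Since $w\mapsto F(\BS(w))$ is a word scheme, the
first two assertions follow from Lemmas~\ref{lm:scheme}(ii) and~\ref{lm:logic}.

It is NP-complete to decide whether given words over $\{0,1\}$ have a common
supersequence of a given length $n$~\cite{RU,Mid}. One may assume that $n$ is at
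least $2$ and at most the total length of the words. So the word~\eqref{eq:word}
has polynomial length, and the last assertion follows from
Lemma~\ref{lm:scheme}(i).
\end{proof}

\subsection{Cyclic ordering}

\begin{theorem}\label{th:cyclic}
The family of finite ternary relations that extend to a cyclic order is not
definable in MSO. It is not definable in MSO with modular counting or in
order-invariant MSO either.
\end{theorem}

\begin{proof}
By Corollary~\ref{co:hard} it suffices to encode interval systems. Given an
interval system $\BA$, add one anchor $o$. Take the triple $(o,x,y)$ whenever $x$
precedes $y$, and the triple $(x,x',y)$ whenever $x$ repels $y$ and $x'$ is the
mate of $x$. This is a local construction $F$.

Moving the first vertex of a linear order to the end preserves all cyclic ordering
constraints. So $F(\BA)$ has a solution if and only if it has one that starts with
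$o$. In an order that starts with $o$, the triple $(o,x,y)$ is satisfied exactly
when $x<y$. Given that $x<x'$, the triple $(x,x',y)$ is satisfied exactly when
$y>x'$ or $y<x$. These are conditions (i) and (ii) of Definition~\ref{def:int}.
\end{proof}

\section{Convex templates and regularity}\label{sec:convex}

In the proof of Theorem~\ref{th:cyclic}, one bundle of pairs $(x,x')$ keeps a
vertex out of many disjoint intervals, and none of these pairs is redundant. For a
convex template this cannot happen. The next lemma is a statement of bounded
breadth, in the sense used for set systems in~\cite{ADHMS}.

Let $R$ have arity $r$, let $\emptyset\ne I\subsetneq[r]$, let $X$ be a finite
linearly ordered set and let $B\subseteq X^I$. We say that $B_0\subseteq B$
{\em represents} $B$ if the following holds for every linearly ordered set $X'$
extending $X$ and every $q\in(X'\setminus X)^{\bar I}$: if $p\cup q$ satisfies $R$
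for all $p\in B_0$, then it does so for all $p\in B$.

\begin{lemma}\label{lm:rep}
For every convex template there is a constant $b$ such that every set $B$ as above
is represented by a subset of size at most $b$.
\end{lemma}

\begin{proof}
Let $\{p^1,\dots,p^n\}$ be an inclusion-minimal subset that represents $B$. By
minimality, for each $a\in[n]$ there is a tuple $q^a$ of new elements in some
extension of $X$ such that $p^c\cup q^a$ satisfies $R$ exactly when $c\neq a$. By
amalgamation we may take all the $q^a$ in one extension. Put $z^a=p^a\cup q^a$. If
$n\ge2$, then no $p^a$ and no $q^a$ has a repeated entry, so each $z^a$ has a
pattern, and this pattern is forbidden.

Colour each pair $a<c$ by the equalities and inequalities among the $2r$ entries of
$z^a$ and $z^c$. The number of colours depends only on $r$. If $n$ is large enough
in terms of $r$, Ramsey's theorem gives three indices whose three pairs have the
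same colour. We may assume that they are $1,2,3$, and we derive a contradiction.

The tuples $z^1,z^2,z^3$ have the same pattern $\pi$. Write $i\prec j$ if $i$ comes
before $j$ in $\pi$. Each coordinate $i$ is constant, strictly increasing or
strictly decreasing along $z^1_i,z^2_i,z^3_i$. Call two coordinates $i\prec j$
{\em linked} if $z^a_i\ge z^c_j$ for some $a,c\in[3]$.

A constant coordinate is linked to no other. An increasing and a decreasing
coordinate are not linked either: for $i\prec j$ we have
$z^a_i\le z^d_i<z^d_j\le z^c_j$, where $d=\max(a,c)$ if $i$ is the increasing one
and $d=\min(a,c)$ otherwise. If $i\prec j$ are both increasing, then $z^a_i<z^c_j$
for $a\le c$. So they are linked if and only if $z^a_i\ge z^c_j$ for one, and hence
for every, choice of $a>c$. The same holds for decreasing coordinates with $a<c$.

Let $i\prec j\prec l$. If $i$ and $l$ are linked and increasing, then
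$z^1_j<z^1_l\le z^2_i<z^2_j$, so $j$ is linked to both. If $j$ is increasing and is
linked to both $i$ and $l$, then $z^1_l\le z^2_j\le z^3_i$, so $i$ and $l$ are
linked. The decreasing case is symmetric. Hence being equal or linked is an
equivalence relation, and each of its classes is a factor of the word $\pi$, that
is, occupies consecutive places.

Now consider $p^1\cup q^2$ and $p^2\cup q^1$, both of which satisfy $R$. Two
coordinates that are not linked, or that both lie in $I$ or both in $\bar I$, are
ordered in these two tuples as in $\pi$. Take a class that meets both $I$ and
$\bar I$. If it is increasing, then its coordinates from $I$ all come before its
coordinates from $\bar I$ in $p^1\cup q^2$, and all come after them in
$p^2\cup q^1$. If it is decreasing, the opposite holds. So the patterns of these
two tuples differ by exchanging two adjacent blocks in each such class, and $\pi$
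is obtained by shuffling these blocks. By convexity $\pi$ is allowed. (If there is
no such class, the three patterns are equal.) This is a contradiction.
\end{proof}

Fix a convex template. Let $\BA$ be a $k$-piece and let $<$ be a solution of its
underlying $\sigma$-structure. For each set $R_{I,c}(\BA)$ choose, by some fixed
rule, a list of at most $b$ tuples that represents it with respect to $<$. The
entries of the chosen tuples are the {\em keys} of $<$. The {\em trace} of $<$
records the lengths of the lists and all equalities and inequalities among their
entries. For each $k$ there are finitely many traces. If two solutions, of the same
piece or of different pieces, have the same trace, then matching corresponding
entries gives an order-preserving bijection between their keys.

\begin{lemma}\label{lm:exchange}
Let $<$ and $<'$ be solutions of the $k$-pieces $\BA$ and $\BA'$ with the same
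trace. Let $\BB$ be a $k$-piece and let $\lhd$ be a solution of $\BA\oplus\BB$ that
extends $<$. Suppose that a linear order $\lhd'$ of $V(\BA'\oplus\BB)$ extends $<'$,
agrees with $\lhd$ on $V(\BB)$, and places each key of $<'$ among the vertices of
$\BB$ as $\lhd$ places the corresponding key of $<$. Then $\lhd'$ is a solution of
$\BA'\oplus\BB$. Moreover, such an order exists.
\end{lemma}

\begin{proof}
The order exists by amalgamation over the keys of $<'$. It satisfies the hyperedges
inside $\BA'$ and those inside $\BB$. Let $q\in R_{\bar I,c}(\BB)$. For each tuple
$p$ chosen from $R_{I,c}(\BA)$, the tuple $p\cup q$ is a hyperedge of $\BA\oplus\BB$,
so it satisfies $R$ under $\lhd$. If $p'$ is the corresponding tuple chosen from
$R_{I,c}(\BA')$, then $p'\cup q$ has the same pattern under $\lhd'$. The chosen
tuples represent $R_{I,c}(\BA')$, so $p'\cup q$ satisfies $R$ for every
$p'\in R_{I,c}(\BA')$.
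\end{proof}

\begin{prop}\label{pr:convex}
If $\Pi$ is convex, then $\ORD(\Pi)$ is regular. Given a structure with $n$ vertices
and a decomposition of width at most $k$, membership in $\ORD(\Pi)$ can be decided in
time $2^{O(k\log k)}n^{O(1)}$.
\end{prop}

\begin{proof}
By Lemma~\ref{lm:exchange}, the extension set of a $k$-piece is determined by the set
of traces of its solutions. This proves regularity.

Let $\BA$ be the input structure and $V=V(\BA)$. We regard each node $X$ of the
decomposition as the $k$-piece given by its bundles. A solution of $\BA[X]$ then has
$O(k)$ keys, and there are $2^{O(k\log k)}$ possible traces. A representing subset of
a bundle can be found in polynomial time, by trying all subsets of size at most $b$
against all ways of inserting fewer than $r$ new points into the order. So traces are
computable in polynomial time.

For each node $X$ we compute a set $T(X)$ of solutions of $\BA[X]$ with distinct
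traces, with the following property.
\begin{itemize}
\item[$(*)$] For every solution of $\BA$ there is a solution of $\BA$ that agrees with
it on $V\setminus X$ and whose restriction to $X$ belongs to $T(X)$.
\end{itemize}
Then $\BA$ has a solution if and only if $T(V)\ne\emptyset$.

For a leaf $X$, let $T(X)$ consist of all solutions of $\BA[X]$. Now let $X$ have the
children $X_1$ and $X_2$. Take any $<_1$ in $T(X_1)$ and $<_2$ in $T(X_2)$, with sets
of keys $K_1$ and $K_2$, and any linear order of $K_1\cup K_2$ compatible with both.
By amalgamating twice, compute one linear order of $X$ that extends all three, and
call it a {\em candidate}. Among the candidates that are solutions of $\BA[X]$, keep
one for each trace. This defines $T(X)$ within the stated time.

To verify $(*)$, let $\lhd$ be a solution of $\BA$. Apply $(*)$ to $X_1$ and then to
$X_2$. This does not change the order of $V\setminus X$, and allows us to assume that
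$\lhd$ restricts to some $<_1$ in $T(X_1)$ and some $<_2$ in $T(X_2)$. Let $\mu$ be the
candidate computed from $<_1$, $<_2$ and the restriction of $\lhd$ to $K_1\cup K_2$.

Amalgamate the restriction of $\mu$ to $X_1\cup K_2$ with the restriction of $\lhd$ to
$K_1\cup(V\setminus X_1)$. These agree on their common part $K_1\cup K_2$. The
resulting order $\lhd_1$ is a solution of $\BA$, by Lemma~\ref{lm:exchange} applied to
$X_1$. Next amalgamate $\mu$ with the restriction of $\lhd_1$ to
$K_2\cup(V\setminus X_2)$. These agree on their common part $X_1\cup K_2$. The result
is a solution of $\BA$, by Lemma~\ref{lm:exchange} applied to $X_2$. It extends $\mu$
and agrees with $\lhd$ on $V\setminus X$. In particular $\mu$ is a solution of
$\BA[X]$, so $T(X)$ contains an order with the same trace. One more application of
Lemma~\ref{lm:exchange}, now to $X$, gives $(*)$.
\end{proof}

We can now state the classification.

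\begin{theorem}\label{th:main}
The family $\ORD(\Pi)$ is regular if and only if the template $\Pi$ is convex.
\begin{itemize}
\item[(i)] If $\Pi$ is convex, then membership in $\ORD(\Pi)$ can be decided in time
$2^{O(k\log k)}n^{O(1)}$ for $n$-vertex structures given with a decomposition of width
at most $k$.
\item[(ii)] If $\Pi$ is not convex, then $\ORD(\Pi)$ is not definable in order-invariant
MSO. For some $k$, membership in $\ORD(\Pi)$ is NP-complete for structures given with a
linear decomposition of width at most $k$.
\end{itemize}
\end{theorem}

What is still missing is the following generalization of the construction in
Theorem~\ref{th:cyclic}. We postpone its proof to Section~\ref{sec:encode}.

\begin{theorem}\label{th:encode}
If $\Pi$ is not convex, then $\ORD(\Pi)$ encodes interval systems.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:encode}]
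The convex case is Proposition~\ref{pr:convex}. In the other case, combine
Theorem~\ref{th:encode} with Corollary~\ref{co:hard}, and note that $\ORD(\Pi)$ is
always in NP.
\end{proof}

We make the result explicit for one ternary relation. Place the six patterns on a
hexagon in the cyclic order
$$123,\quad213,\quad231,\quad321,\quad312,\quad132.$$
The three pairs of opposite corners are the three forms of betweenness, one for each
choice of the middle coordinate.

\begin{corollary}\label{co:ternary}
Let $\Pi$ be a template with a single ternary relation. Exactly one of the following
cases occurs.
\begin{itemize}
\item[(i)] Some forbidden pattern has two allowed neighbours on the hexagon. Then
$\ORD(\Pi)$ is not definable in order-invariant MSO.
\item[(ii)] The allowed patterns are $0$, $1$, $2$, $3$, $4$ or $6$ consecutive corners.
Then $\ORD(\Pi)$ is definable in MSO.
\item[(iii)] The template is a form of betweenness. Then $\ORD(\Pi)$ is regular.
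\end{itemize}
\end{corollary}

\begin{proof}
In arity three a violation has $t=1$. It consists of allowed patterns $xyz$ and $yzx$
and the forbidden pattern $yxz$, which is their common neighbour. So (i) says that $\Pi$
is not convex. If (i) fails, every maximal run of forbidden corners has length at least
two. If there is at most one run we are in case (ii). If there are two, then the allowed
patterns are two opposite corners. The conclusions in (i) and (iii) follow from
Theorem~\ref{th:main}.

In case (ii) we may assume that between one and four patterns are allowed. Up to three
consecutive corners are described by a conjunction of comparisons $x_j<x_i$. Four
consecutive corners say that a certain entry is not the first, or that it is not the
last. Reversing all patterns does not change $\ORD(\Pi)$. So we may assume that each
hyperedge, besides having distinct entries, imposes demands of the form ``$x$ comes after
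at least one vertex of $Y$''.

Such demands can be met greedily, as in~\cite{MSS}. Namely, they can be met if and only
if for every $S\subsetneq V(\BA)$ there is an $x\notin S$ such that the set $Y$ of every
demand on $x$ meets $S$. For necessity, take the first vertex outside $S$ in a suitable
order. For sufficiency, build the order one vertex at a time. This condition is an MSO
sentence, and so is the absence of repeated entries.
\end{proof}

Besides cyclic ordering, case (i) contains the negation of betweenness and every template
that forbids a single pattern. We do not know whether the family in case (iii) is
definable in MSO.

\section{Non-convex templates encode interval systems}\label{sec:encode}

We now prove Theorem~\ref{th:encode}. In Theorem~\ref{th:cyclic}, a single anchor made
the comparison $x<y$ available. Our first step is to obtain comparisons from an arbitrary
template. Let $\Pi^<$ be the template $\Pi$ with an additional binary relation whose only
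allowed pattern is $12$. We call the hyperedges of this relation {\em comparisons}.

The next proposition uses the technique of adding constants to a core, familiar from
infinite-domain constraint satisfaction~\cite{Bod,BK}. Its third step is a weak form of
Cameron's classification of the reducts of $(\Q,<)$~\cite{Cam}. We give a direct proof,
which also shows that the construction is local.

\begin{prop}\label{pr:less}
Suppose that some relation $R$ of $\Pi$ has both an allowed and a forbidden pattern. Then
there is a local construction $F$ such that $\BA\in\ORD(\Pi^<)$ if and only if
$F(\BA)\in\ORD(\Pi)$.
\end{prop}

\begin{proof}
Call an injective map $e:\Q\to\Q$ {\em admissible} if, for each relation of $\Pi$, it takes
satisfying tuples to satisfying tuples. Increasing maps are admissible, and so are
compositions of admissible maps. A solution followed by an admissible map is a solution.
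For a finite $Z\subseteq\Q$, let $\BK(Z)$ be the structure on $Z$ in which each relation
consists of all the tuples that satisfy it.

Let $r$ be the arity of $R$. Put $Y=[4r]$ and $x_0=2r+\frac12$, and let $J$ be the open
interval $(2r,2r+1)$. We establish three facts.

\medskip\noindent
(1) {\em There is a finite $Z\supseteq Y\cup\{x_0\}$ such that every solution $f:Z\to\Q$ of
$\BK(Z)$ agrees on $Y\cup\{x_0\}$ with an admissible map.}

Suppose that a linear order of $Y\cup\{x_0\}$ extends to a solution of $\BK(Z)$ for every
finite $Z\supseteq Y\cup\{x_0\}$. By K\H onig's lemma it extends to a linear order of $\Q$
that solves every $\BK(Z)$. This order is countable, so it embeds into the usual order of
$\Q$, and the embedding is an admissible map. Hence each order of $Y\cup\{x_0\}$ that is not
induced by an admissible map fails to extend for some finite set. Let $Z$ be the union of
$Y\cup\{x_0\}$ and these finitely many sets. Then every solution $f$ of $\BK(Z)$ orders
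$Y\cup\{x_0\}$ as some admissible map does. Following that map by an increasing bijection
makes it agree with $f$ there.

\medskip\noindent
(2) {\em For every admissible $e$ there is an admissible $e'$ such that $e'\circ e$ is the
identity on $Y$.}

Choose an increasing bijection $\alpha$ of $\Q$ with $\alpha(e(Y))=Y$. Then $\alpha\circ e$
permutes $Y$, and we can take $e'=(\alpha\circ e)^{N-1}\circ\alpha$ with $N=|Y|!$.

\medskip\noindent
(3) {\em If an admissible $e$ is the identity on $Y$, then $e(x_0)\in J$.}

The symmetric group on $[r]$ acts transitively on patterns by permuting their places. Let $H$
be the subgroup that preserves $\Pi_R$. It is a proper subgroup, by the assumption on $R$. The
map $e$ rearranges the ranks of the points of any $r$-element subset of $\Q$, and since $e$ is
admissible this rearrangement belongs to $H$.

Suppose that $e(x_0)\notin J$. By injectivity $e(x_0)\notin Y$. We treat the case
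$e(x_0)>2r+1$, the other being its mirror image. Let $\ell\ge1$ be the number of points of $Y$
between $x_0$ and $e(x_0)$, and let $1\le i<r$.

If $\ell\le r$, then at least $r$ points of $Y$ lie above $e(x_0)$. Take $i-1$ points of $Y$
below $x_0$, the points $x_0$ and $2r+1$, and $r-i-1$ points of $Y$ above $e(x_0)$. On this set
$e$ exchanges the ranks $i$ and $i+1$ and fixes the others.

If $\ell>r$, take $i-1$ points of $Y$ below $x_0$, the point $x_0$, and $r-i$ points of $Y$
between $x_0$ and $e(x_0)$. On this set $e$ permutes the ranks $i,\dots,r$ in a single cycle
and fixes the others.

In both cases the permutations obtained for $i=1,\dots,r-1$ generate the symmetric group. This
contradiction proves (3).

\medskip
Any two patterns are connected by exchanges of adjacent letters. So $R$ has an allowed pattern
$U\,ij\,U'$ such that $U\,ji\,U'$ is forbidden. Let $\theta(x,y)$ be the $r$-tuple with $x$ at
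coordinate $i$ and $y$ at coordinate $j$, with $1,2,\dots$ at the successive coordinates listed
in $U$, and with $2r+1,2r+2,\dots$ at those listed in $U'$. For $x,y\in J$, the tuple
$\theta(x,y)$ satisfies $R$ if and only if $x<y$.

The anchors of $F(\BA)$ are the points of $Y$. For each vertex $x$ of $\BA$ we take a copy of
$\BK(Z)$ in which $x$ takes the place of $x_0$. These copies share $Y$ and are otherwise
disjoint. We keep all hyperedges of $\BA$ other than comparisons, and replace each comparison
$(x,y)$ by the hyperedge $\theta(x,y)$ of $R$. This construction is local. The assertion is
clear if $\BA$ is empty, so assume that it is not.

If $\BA$ has a solution, realize it inside $J$ and map $Y$ identically. Map the copy of $\BK(Z)$
that belongs to $x$ by an increasing map that fixes $Y$ and sends $x_0$ to the value of $x$. All
hyperedges of $F(\BA)$ are then satisfied.

Conversely, let $f$ be a solution of $F(\BA)$. By (1), applied to one of the copies, $f$ agrees
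on $Y$ with an admissible map. By (2) we may therefore assume that $f$ is the identity on $Y$.
Now (1) and (3), applied to each copy, give $f(x)\in J$ for all $x\in V(\BA)$. So the hyperedges
$\theta(x,y)$ enforce the comparisons, and $f$ restricts to a solution of $\BA$.
\end{proof}

Next we reduce violations to two simple forms. Given words $W_z$, $P_z$ and $Q_z$ as in
Definition~\ref{def:convex} and a vector $\varepsilon\in\{0,1\}^t$, let $\pi(\varepsilon)$ be
the pattern $W_0S_1W_1\cdots S_tW_t$ in which $S_z=P_zQ_z$ if $\varepsilon_z=0$ and $S_z=Q_zP_z$
if $\varepsilon_z=1$. We write $\mathbf 0$ and $\mathbf 1$ for the constant vectors.

\begin{prop}\label{pr:forms}
If a relation $R$ has a violation, then one of the following holds for $R$.
\begin{itemize}
\item[(a)] There are words $U$, $U'$, $P=p_1\cdots p_s$ and $Q$, with $s\ge2$ and $Q$ non-empty,
such that $UPQU'$ and $UQPU'$ are allowed and $U\,p_1\,Q\,p_2\cdots p_s\,U'$ is forbidden.
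\item[(b)] There are words $W_z$, $P_z$ and $Q_z$, with $t\ge2$, such that $\pi(\mathbf 0)$ and
$\pi(\mathbf 1)$ are allowed, while $\pi(\varepsilon)$ is forbidden whenever $\varepsilon_1=0$ and
$\varepsilon_2=1$.
\end{itemize}
\end{prop}

\begin{proof}
Take a violation for which $\sum_z(|P_z|+|Q_z|)$ is smallest, with forbidden pattern
$W_0S_1W_1\cdots S_tW_t$.

Suppose first that $t=1$. Exchanging the names of $P_1$ and $Q_1$ if necessary, we may assume that
$S_1$ begins with the first letter of $P_1=p_1\cdots p_s$. Since $S_1\ne P_1Q_1$, we have $s\ge2$.
If $W_0\,p_1\,Q_1\,p_2\cdots p_s\,W_1$ were allowed, then moving $p_1$ from $P_1$ to the end of
$W_0$ would give a smaller violation. So (a) holds.

Now let $t\ge2$, and let $E$ be the set of all $\varepsilon$ for which $\pi(\varepsilon)$ is
allowed. It contains $\mathbf 0$ and $\mathbf 1$. Minimality has the following consequence.
\begin{itemize}
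\item[$(\dagger)$] Let $\varepsilon,\delta\in E$ agree in at least one coordinate. In
$\pi(\varepsilon)$, replace the $z$th pair of blocks by any shuffle of $P_z$ and $Q_z$, for each $z$
with $\varepsilon_z\neq\delta_z$. Then the resulting pattern is allowed.
\end{itemize}

We claim that $E\ne\{0,1\}^t$. Otherwise apply $(\dagger)$ to two vectors that agree in the first
coordinate only. It shows that the forbidden pattern becomes allowed when $S_1$ is replaced by
$P_1Q_1$, and also when $S_1$ is replaced by $Q_1P_1$. This is a violation that involves only the
first pair of blocks, contrary to minimality.

If $t=2$, then $E$ misses $(0,1)$ or $(1,0)$. After exchanging the names of $P_z$ and $Q_z$ for both
$z$, if necessary, we have (b). If $E=\{\mathbf 0,\mathbf 1\}$, then (b) holds as well.

It remains to exclude the case in which $t\ge3$ and $E$ contains a non-constant vector $\gamma$. By
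$(\dagger)$ for the pairs $\mathbf 0,\gamma$ and $\gamma,\mathbf 1$, the set $E$ contains all vectors
below $\gamma$ and all vectors above $\gamma$. Let $\varepsilon$ be any vector other than the
complement of $\gamma$. The coordinatewise minimum and maximum of $\varepsilon$ and $\gamma$ lie in
$E$ and agree in some coordinate, so $\varepsilon\in E$ by $(\dagger)$. Thus $E$ misses at most the
complement of $\gamma$. Since $t\ge3$, it contains a non-constant vector $\gamma'\ne\gamma$. The same
argument for $\gamma'$ shows that $E$ contains the complement of $\gamma$ too. This contradicts the
claim.
\end{proof}

A non-convex template satisfies the hypothesis of Proposition~\ref{pr:less}, and local constructions
can be composed. So Theorem~\ref{th:encode} follows from our last proposition.

\begin{prop}\label{pr:gadget}
If $\Pi$ is not convex, then $\ORD(\Pi^<)$ encodes interval systems.
\end{prop}

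\begin{proof}
Let $\BA$ be an interval system. With each vertex $x$ we associate two {\em objects}, a short one
$s_x$ and a long one $\ell_x$. We say that $\ell_x$ {\em covers} $s_x$, and that it also covers
$s_{x'}$ if $x'$ is the mate of $x$. We define a symmetric relation on objects: $s_x$ and $s_y$ are
{\em apart} whenever $x\ne y$, and $\ell_x$ and $s_y$ are apart whenever $x$ repels $y$.

Each object $u$ contributes a fixed number of vertices to $F(\BA)$, two of which are called $u^-$ and
$u^+$. We impose the comparisons
\begin{equation}\label{eq:comp}
\begin{array}{ll}
s_x^-<s_y^- & \mbox{if $x$ precedes $y$},\\[2pt]
u^-<v^-\ \mbox{ and }\ v^+<u^+ & \mbox{if $u$ covers $v$}.
\end{array}
\end{equation}
The rest of $F(\BA)$ will ensure that every solution has the following property:
\begin{equation}\label{eq:sync}
\mbox{if $u$ and $v$ are apart and $u^-<v^-$, then $u^+<v^+$.}
\end{equation}

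Granting this, a solution of $F(\BA)$ yields a solution of $\BA$. Put $x<y$ if $s_x^-<s_y^-$. This
order respects the precedences. Suppose that $x$ repels $y$, that $x'$ is the mate of $x$, and that
$x<y<x'$. Then $\ell_x^-<s_x^-<s_y^-$, so $\ell_x^+<s_y^+$ by~\eqref{eq:sync}. Also
$s_y^-<s_{x'}^-$, so $s_y^+<s_{x'}^+<\ell_x^+$ by~\eqref{eq:sync} and~\eqref{eq:comp}. This is a
contradiction.

For the converse we will use intervals. If $\BA$ is solvable, identify its vertices with $1,\dots,n$
in the order of a solution, and put
$$I(s_x)=[x-0.1,\;x+0.1],\qquad I(\ell_x)=[x-0.2,\;x'+0.2],$$
where $x'$ is the mate of $x$, or $x'=x$ if $x$ has no mate. The comparisons~\eqref{eq:comp} hold when
$u^-$ and $u^+$ are read as the left and right ends of $I(u)$. The intervals of two objects that are
apart have distance at least $0.7$.

We now complete the construction, using a relation $R$ as in Proposition~\ref{pr:forms}. If vertices
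$g_i$ are indexed by coordinates and $W$ is a word of coordinates, then $g_W$ denotes the sequence of
these vertices in the order given by $W$. To {\em chain} a sequence of vertices is to impose a
comparison from each of its members to the next.

\medskip\noindent
{\em Case (a).} We take an anchor $g_i$ for each coordinate $i$ in $UU'$. An object $u$ contributes
$u^-$, $u^+$ and a vertex $u_i$ for each coordinate $i$ in $PQ$. For every object $u$ we chain the
sequence
$$g_U,\ \ u_{p_1},\ \ u^-,\ \ u_Q,\ \ u^+,\ \ u_{p_2\cdots p_s},\ \ g_{U'}.$$
For every ordered pair $(u,v)$ of objects that are apart we add a hyperedge to $R$. Its $i$th entry is
$u_i$ if $i$ is in $P$, it is $v_i$ if $i$ is in $Q$, and it is $g_i$ otherwise.

If $u^-<v^-$ and $v^+<u^+$, then the chains give this hyperedge the forbidden pattern
$U\,p_1\,Q\,p_2\cdots p_s\,U'$. This proves~\eqref{eq:sync}.

If $\BA$ is solvable, put $u^-$ and $u^+$ at the ends of $I(u)$. Put the other vertices of $u$, in the
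order of their chain, within distance $0.1$ of $I(u)$. Put $g_U$ below and $g_{U'}$ above all of these,
in their given order. All comparisons hold. If $u$ and $v$ are apart, then all vertices of one of them
come before all vertices of the other. So their hyperedge has the pattern $UPQU'$ or $UQPU'$, and it is
satisfied.

\medskip\noindent
{\em Case (b).} We take an anchor $g_i$ for each coordinate $i$ in $W_0\cdots W_t$, and further anchors
$o_1,\dots,o_t$. An object $u$ contributes vertices $\hat u_1,\dots,\hat u_t$, and two vertices $u^0_i$
and $u^1_i$ for each coordinate $i$ in $P_1Q_1\cdots P_tQ_t$. We set $u^-=\hat u_1$ and $u^+=\hat u_2$.
Let $Z_z(u)$ be the sequence $u^0_{P_zQ_z},\ \hat u_z,\ u^1_{P_zQ_z}$. For every object $u$ we chain the
sequence
$$g_{W_0},\ \ Z_1(u),\ o_1,\ g_{W_1},\ \ Z_2(u),\ o_2,\ g_{W_2},\ \ \dots,\ \ Z_t(u),\ o_t,\ g_{W_t}.$$
For every ordered pair $(u,v)$ of objects that are apart, and every $\varepsilon\in\{0,1\}^t$ with
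$\varepsilon_1=0$ and $\varepsilon_2=1$, we add a hyperedge $h_\varepsilon(u,v)$ to $R$. Its $i$th entry
is $u_i^{\varepsilon_z}$ if $i$ is in $P_z$, it is $v_i^{1-\varepsilon_z}$ if $i$ is in $Q_z$, and it is
$g_i$ otherwise.

Suppose that~\eqref{eq:sync} fails for $u$ and $v$ in some solution. Put $\varepsilon_z=0$ if
$\hat u_z<\hat v_z$, and $\varepsilon_z=1$ otherwise. Then $\varepsilon_1=0$ and $\varepsilon_2=1$. The
chains give
$$\begin{array}{ll}
u^0_{P_z}<\hat u_z<\hat v_z<v^1_{Q_z} & \mbox{if }\varepsilon_z=0,\\[3pt]
v^0_{Q_z}<\hat v_z<\hat u_z<u^1_{P_z} & \mbox{if }\varepsilon_z=1.
\end{array}$$
The anchors keep the vertices belonging to different values of $z$ in their intended order. Hence
$h_\varepsilon(u,v)$ has the forbidden pattern $\pi(\varepsilon)$. This contradiction
proves~\eqref{eq:sync}.

If $\BA$ is solvable, put $\hat u_2$ at the right end of $I(u)$ and every other $\hat u_z$ at its left
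end. Put the rest of $Z_z(u)$, in order, within distance $0.1$ of $\hat u_z$. All these values lie
between $0$ and $n+1$. Now add $z(n+2)$ to the values of $Z_z(u)$, for all $z$ and $u$, and put the
anchors in the resulting gaps, in the order required by the chains. The comparisons~\eqref{eq:comp}
hold, because each of them compares two vertices with the same $z$. If $u$ and $v$ are apart, then
either $Z_z(u)$ lies before $Z_z(v)$ for all $z$, or it lies after $Z_z(v)$ for all $z$. So each
$h_\varepsilon(u,v)$ has the pattern $\pi(\mathbf 0)$ or $\pi(\mathbf 1)$, and it is satisfied.

\medskip
In both cases a hyperedge of $F(\BA)$ involves only anchors and vertices contributed by at most two
vertices of $\BA$. Its presence depends only on the kinds of its entries, on whether these two vertices
are equal, and on which of the three relations hold between them. Thus $F$ is a local construction.
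This proves the proposition, and with it Theorems~\ref{th:encode} and~\ref{th:main}.
\end{proof}

\end{document}
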